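\documentclass{amsart}
\usepackage{amssymb}
\usepackage{esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[A linear estimate for minimum sets]{A linear estimate for minimum sets of real and complex Monge-Amp\`ere subsolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collins and Mooney showed that a nonnegative plurisubharmonic function on a ball in $\C^n$ with $\det(\partial\dbar u)\geq 1$ and $\Delta u\in L^{n(n-k)/k}$ cannot vanish on a $k$-dimensional analytic set, and they proved a counterpart for convex functions. We give one short proof of both theorems. It consists of averaging a constant-coefficient linear inequality over a thin tube. The same estimate recovers their Orlicz refinement in the real case and gives one in the complex case.
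\end{abstract}

\maketitle

\section{Introduction}

In this note we give an elementary proof of two theorems of Collins and Mooney \cite{CM}, which bound the dimension of the minimum set of a Monge-Amp\`ere subsolution in terms of its Sobolev regularity.

We begin with convex functions. In dimension $n\geq 3$ a solution of $\det D^2u=1$ may fail to be strictly convex: Pogorelov's example $|x'|^{2-2/n}f(x_n)$ vanishes along a segment \cite{P}. Caffarelli \cite{Ca} proved that if $\det D^2u\geq 1$, then the set where $u$ meets a supporting plane has dimension less than $n/2$. Urbas \cite{U} ruled out segments for solutions in $W^{2,p}$ with $p>n(n-1)/2$. The following theorem includes the endpoint, and treats contact sets of each dimension.

\begin{thm}[\cite{CM}]\label{RealMain}
Let $0<k<\frac n2$, and let $u$ be a convex function on $B_1\subset\R^n$ with $\det D^2u\geq 1$. Suppose that $u\in W^{2,p}(B_1)$ with $p\geq\frac{n(n-k)}{2k}$. Then for every supporting affine function $L$, the set $\{u=L\}$ has dimension at most $k-1$.
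\end{thm}

For plurisubharmonic functions, analytic sets play the role of affine ones. The minimum set of a smooth, strictly plurisubharmonic function has no analytic structure, by Harvey and Wells \cite{HW}. B\l ocki's examples \cite{B} show that a positive lower bound on the Monge-Amp\`ere density is not enough for this. Dinew and Dinew \cite{DD} bounded the dimension of analytic subsets of the minimum set under H\"older hypotheses. The result under Sobolev hypotheses is:

\begin{thm}[\cite{CM}]\label{ComplexMain}
Let $0<k<n$, and let $u\geq 0$ be a plurisubharmonic function on $B_1\subset\C^n$ with $\det(\partial\dbar u)\geq 1$. Suppose that $\Delta u\in L^p(B_1)$ with $p\geq\frac{n(n-k)}{k}$. Then no analytic subvariety of dimension at least $k$ lies in $\{u=0\}$.
\end{thm}

\begin{rem}
Neither exponent can be lowered, because of Pogorelov-type examples whose Laplacian grows like the power $-2k/n$ of the distance to a $k$-plane; see \cite{CM,DD,Z}.
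\end{rem}

\begin{rem}
When $\det(\partial\dbar u)$ equals a positive $C^{1,1}$ function, Wang, Wang and Zhou \cite{WWZ} recently proved that $W^{2,n(n-1)}$ solutions are $C^{2,\alpha}$, which is the endpoint case of a theorem of B\l ocki and Dinew \cite{BD}. That result is much deeper, but it does not cover the inequality $\det(\partial\dbar u)\geq1$, or the exponents for $k>1$.
\end{rem}

The proofs in \cite{CM} first use barriers to bound the growth of $u$ away from its zero set from below. They then find a fixed amount of Hessian mass in each of infinitely many annuli. In the real case this step rests on convexity. In the complex case it uses the Calder\'on-Zygmund, Sobolev-Poincar\'e and Morrey inequalities, a dichotomy on each slice, and a further argument to discard the slices where the Hessian concentrates.

The proof below needs none of these steps. Suppose that $u$ vanishes on the $k$-plane $\{x=0\}$, with coordinates $y$ along the plane. The arithmetic-geometric mean inequality gives, for each $r>0$,
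\begin{equation}\label{Idea}
\Delta_xu+r^{-2}\Delta_yu\geq c\,r^{-2k/n}.
\end{equation}
We average this over the tube $\{|x|<r\}$, with a cutoff in $y$. Integrating by parts in $y$ replaces $\Delta_yu$ by $u$, and the mean value formula in $x$ controls the average of $r^{-2}u$ by $\Delta_xu$. At the critical exponent the powers of $r$ cancel. So the $L^p$ norm of $\Delta_xu$ on the tube stays bounded below as the tube shrinks, which is absurd.

The ingredients are classical. The scaling behind (\ref{Idea}) is the one used in \cite{CM}. Writing the Monge-Amp\`ere inequality as a family of linear inequalities is a standard device, used by Gaveau \cite{Ga} in the complex setting. The closest precedent we know for the averaging is the proof of the Alexandrov-Heinz strict convexity theorem in the plane, in which $u_{11}u_{22}\geq1$ is integrated over a thin rectangle; see \cite{TW} and \cite{R}. The mean value formula is used for planar minimum sets in \cite{DD}, and to compare $u$ with its mollifications in \cite{WWZ}.

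Section \ref{Preliminaries} contains the linear inequality and the estimate on tubes. We deduce Theorem \ref{RealMain} in Section \ref{RealProof} and Theorem \ref{ComplexMain} in Section \ref{ComplexProof}. Section \ref{Applications}, which is not needed for either theorem, applies the same estimate to Orlicz spaces.

\section{Preliminaries}\label{Preliminaries}

\subsection{A Linear Inequality}

The distributional Hessian $D^2u$ of a convex function is a nonnegative matrix of measures, and so is the complex Hessian $\partial\dbar u=(u_{i\bar j})$ of a plurisubharmonic function. Each entry is dominated by the trace. Hence if $\Delta u$ is a locally integrable function, so are all the entries. We will only use that the determinant of this matrix is at least $1$ almost everywhere.

\begin{rem}
Each of the usual weak formulations implies this. For convex $u$, the absolutely continuous part of the Alexandrov measure has density $\det D^2u$ (see \cite[Section 2]{TW}), and a viscosity subsolution satisfies the inequality wherever it is twice differentiable. A nonnegative plurisubharmonic function is locally bounded. For such functions the viscosity and Bedford-Taylor meanings of $\det(\partial\dbar u)\geq1$ agree \cite{EGZ}, and hold exactly when the standard mollifications satisfy $\det(\partial\dbar u_\epsilon)\geq1$ \cite[Main theorem]{GLZ}. One then lets $\epsilon\to0$.
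\end{rem}

The determinant enters only through the next lemma.

\begin{lem}\label{Linear}
Let $H$ be a nonnegative Hermitian $n\times n$ matrix with $\det H\geq\lambda^n$, where $\lambda>0$. Then for $0<k<n$ and $r>0$,
$$\sum_{i\leq n-k}H_{ii}+r^{-2}\sum_{i>n-k}H_{ii}\geq n\lambda\,r^{-2k/n}.$$
\end{lem}

\begin{proof}
Divide the last $k$ rows and the last $k$ columns of $H$ by $r$. The new matrix is nonnegative, its trace is the left side, and its determinant is $r^{-2k}\det H$. Apply the arithmetic-geometric mean inequality to its eigenvalues.
\end{proof}

\subsection{Estimate on Tubes}

Fix $d\geq2$, $\ell\geq1$ and $\frac d2<q<\infty$. In this subsection $c$ and $C$ are positive constants depending only on $d$, $\ell$ and $q$, and $\fint$ denotes an average.

\begin{lem}\label{MeanValue}
If $g$ is smooth on $\overline{B_r}\subset\R^d$, then
$$\left|\fint_{B_r}g-g(0)\right|\leq Cr^2\left(\fint_{B_r}|\Delta g|^q\right)^{1/q}.$$
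\end{lem}

\begin{proof}
Let $m(s)=\fint_{\partial B_s}g$, so that $m(0)=g(0)$. By the divergence theorem,
\begin{equation}\label{Flux}
m'(s)=\frac sd\fint_{B_s}\Delta g.
\end{equation}
H\"older's inequality gives $|m'(s)|\leq s\,(r/s)^{d/q}\big(\fint_{B_r}|\Delta g|^q\big)^{1/q}$ for $0<s\leq r$. Since $d/q<2$, we can integrate from $0$ and bound $|m(s)-g(0)|$ by the right side of the desired inequality. Finally, $\fint_{B_r}g$ is a weighted average of the values $m(s)$.
\end{proof}

We write points of $\R^d\times\R^\ell$ as $(x,y)$, and set $T_r=\{|x|<r\}\times\{|y|<1\}$.

\begin{prop}\label{Tube}
Let $0<r<1$ and $a>0$. Assume that, in a neighborhood of $\overline{T_1}$, the function $u$ is subharmonic, $\Delta_xu\in L^q$, and
\begin{equation}\label{Hyp}
\Delta_xu+r^{-2}\Delta_yu\geq a
\end{equation}
in the sense of distributions. If $u(0,\cdot)$ is harmonic in $\{|y|<1\}$, then
$$\|\Delta_xu\|_{L^q(T_r)}\geq c\,a\,r^{d/q}.$$
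\end{prop}

\begin{proof}
Fix a smooth $\psi(y)\geq0$ with compact support in $\{|y|<1\}$ and $\int\psi=1$. Suppose first that $u$ is smooth, and assume nothing about $u(0,\cdot)$. Put
$$U(y)=\fint_{B_r}u(x,y)\,dx,\qquad M(y)=\left(\fint_{B_r}|\Delta_xu(x,y)|^q\,dx\right)^{1/q}.$$
Averaging (\ref{Hyp}) in $x$ gives $a\leq M+r^{-2}\Delta U$, and Lemma \ref{MeanValue} gives $|U-u(0,\cdot)|\leq Cr^2M$. We multiply the first inequality by $\psi$, integrate by parts, and use the second:
$$a\leq\int M\psi+r^{-2}\int U\Delta\psi\leq C\int_{\{|y|<1\}}M+r^{-2}\int u(0,\cdot)\,\Delta\psi.$$
By H\"older's inequality in $y$,
\begin{equation}\label{Key}
a\leq Cr^{-d/q}\|\Delta_xu\|_{L^q(T_r)}+r^{-2}\int u(0,\cdot)\,\Delta\psi.
\end{equation}

In general, let $u_\epsilon$ be the convolution of $u$ with a standard radial mollifier. It satisfies (\ref{Hyp}), which is linear, and hence (\ref{Key}). As $\epsilon\downarrow0$ we have $\Delta_xu_\epsilon\to\Delta_xu$ in $L^q(T_r)$. Since $u$ is subharmonic, $u_\epsilon$ decreases to $u$ at every point, including those of $\{x=0\}$. By dominated convergence, (\ref{Key}) holds for $u$. Its last term vanishes because $u(0,\cdot)$ is harmonic.
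\end{proof}

\section{Proof of Theorem \ref{RealMain}}\label{RealProof}

\begin{proof}[{\bf Proof of Theorem \ref{RealMain}}]
We may take $p=\frac{n(n-k)}{2k}$. Set $d=n-k$ and $\ell=k$. Then $d\geq2$ and $d/p=2k/n<2$.

If the convex set $\{u=L\}$ has dimension at least $k$, it contains a $k$-dimensional disc. Subtract $L$, make a rigid motion, and replace $u$ by $\rho^{-2}u(\rho\,\cdot)$ with $\rho$ small. The new function satisfies the hypotheses near $\overline{T_1}$, and $u(0,\cdot)=0$ on $\{|y|<1\}$.

By Lemma \ref{Linear}, inequality (\ref{Hyp}) holds for every $r\in(0,1)$ with $a=nr^{-2k/n}$. Proposition \ref{Tube} with $q=p$ gives
$$\|\Delta_xu\|_{L^p(T_r)}\geq c\,r^{-2k/n}\,r^{d/p}=c>0.$$
The left side tends to $0$ with $r$, since $\Delta_xu\in L^p$ and $|T_r|\to0$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{ComplexMain}}\label{ComplexProof}

Here $x=z\in\C^{n-k}$ and $y=w\in\C^k$, so that $d=2(n-k)$ and $\ell=2k$. The only new step is a change of coordinates.

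\begin{proof}[{\bf Proof of Theorem \ref{ComplexMain}}]
We may take $p=\frac{n(n-k)}{k}$, so that again $d/p=2k/n<2$.

An analytic subvariety of dimension at least $k$ contains a $k$-dimensional complex submanifold in its regular part. If $u$ vanishes on it, local coordinates adapted to the submanifold give a biholomorphism $\Phi$, from a neighborhood of $\overline{T_1}$ onto an open subset of $B_1$, such that $v=u\circ\Phi$ vanishes on $\{z=0\}$. The function $v$ is plurisubharmonic, and
$$v_{i\bar j}=\sum_{\alpha,\beta}(u_{\alpha\bar\beta}\circ\Phi)\,\partial_i\Phi^\alpha\,\overline{\partial_j\Phi^\beta}.$$
(This holds for the mollifications of $u$, and passes to the limit in $L^1_{loc}$.) Thus there are constants $\lambda,C>0$ such that, almost everywhere near $\overline{T_1}$,
$$\det(\partial\dbar v)\geq\lambda^n,\qquad 0\leq\Delta_zv\leq\Delta v\leq C\,(\Delta u)\circ\Phi.$$
In particular $\Delta_zv\in L^p$ there.

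By Lemma \ref{Linear} we have $\Delta_zv+r^{-2}\Delta_wv\geq4n\lambda r^{-2k/n}$ for every $r\in(0,1)$. Proposition \ref{Tube} with $q=p$ gives $\|\Delta_zv\|_{L^p(T_r)}\geq c\lambda$, and letting $r\to0$ yields a contradiction.
\end{proof}

\begin{rem}
The sign of $u$ played no role, and we only needed $v(0,\cdot)$ to be harmonic. So the proof shows directly that a plurisubharmonic $u$, with $\Delta u\in L^{n(n-k)/k}$ and $\det(\partial\dbar u)\geq1$ almost everywhere, is not pluriharmonic on any $k$-dimensional complex submanifold. In \cite{CM} this extension is deduced using an additional argument from \cite{DD}.
\end{rem}

\section{Applications}\label{Applications}

Using Proposition \ref{Tube} below the critical exponent, we can weaken the integrability hypotheses. In this section $p$ is the critical exponent: $\frac{n(n-k)}{2k}$ in the real case and $\frac{n(n-k)}{k}$ in the complex case. In the real case we set $q=1$, and in the complex case we fix any $q\in(n-k,p)$.

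\begin{thm}\label{Orlicz}
Let $F:[0,\infty)\to[0,\infty)$ be continuous. Assume that $\phi(t)=t^{-q}F(t)$ is nondecreasing for large $t$, and that
$$\int_1^\infty F(t)\,t^{-p-1}\,dt=\infty.$$
Then Theorems \ref{RealMain} and \ref{ComplexMain} remain true if the integrability hypothesis is replaced by the following one: $\Delta u$ is a locally integrable function, and $F(\Delta u/\Lambda)\in L^1(B_1)$ for some $\Lambda>0$.
\end{thm}

\begin{proof}
We first note that Lemma \ref{MeanValue} holds with $q=1$ when $g$ is convex. Indeed, $m$ is then convex and nondecreasing, so for $s\leq r$, (\ref{Flux}) gives
$$0\leq m(s)-m(0)\leq rm'(r)=\frac{r^2}{d}\fint_{B_r}\Delta g.$$
(Radial convexity is used in a similar way in \cite[Section 2]{CM}.) Mollification preserves convexity, so Proposition \ref{Tube} holds with $q=1$ for convex $u$.

Suppose the conclusion fails. Normalize as in Section \ref{RealProof} or \ref{ComplexProof}, and let $f=\Delta_xu$ or $f=\Delta_zv$ respectively. The hypotheses on $F$ are unchanged by dilating its argument, so we may assume that $F(f)$ is integrable near $\overline{T_1}$. Since $F(t)\geq ct^q$ for large $t$, we have $f\in L^q$ there. Lemma \ref{Linear} and Proposition \ref{Tube} give
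$$\int_{T_r}f^q\geq c\,r^{d-2kq/n}\qquad\text{for all }r\in(0,1).$$
Let $t=\eta r^{-2k/n}$. The set $\{f\leq t\}$ contributes at most $C\eta^qr^{d-2kq/n}$ to this integral, which is less than half of the lower bound if we fix $\eta$ small. Since $d=2kp/n$, it follows that
$$\int_{T_1\cap\{f>t\}}f^q\geq c\,t^{q-p}\qquad\text{for all }t\geq t_0.$$
Here we take $t_0$ so large that $\phi$ is nondecreasing on $[t_0,\infty)$. Using Tonelli's theorem twice,
\begin{align*}
\int_{T_1}F(f)&\geq\int_{t_0}^\infty\left(\int_{T_1\cap\{f>t\}}f^q\right)d\phi(t)\geq c\int_{t_0}^\infty t^{q-p}\,d\phi(t)\\
&=c\,(p-q)\int_{t_0}^\infty\big(\phi(s)-\phi(t_0)\big)\,s^{q-p-1}\,ds.
\end{align*}
The last integral diverges, by the hypothesis on $F$ and because $q<p$. This is a contradiction.
\end{proof}

\begin{rem}
If $F$ is convex and $F(0)=0$, then $F(t)/t$ is nondecreasing. The real case of Theorem \ref{Orlicz} therefore contains the Orlicz refinement in \cite[Section 3]{CM}, and the interior estimates of \cite[Section 5]{CM} follow as they do there. The complex case is not treated in \cite{CM}. It allows, for example, $F(t)=t^p/\log t$ for large $t$.
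\end{rem}

\end{document}
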